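# A short proof of the S-adic Pisot conjecture on two letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé, Minervino, Steiner and Thuswaldner proved that unimodular S-adic shifts on two letters are measurably conjugate to circle rotations, under hypotheses of primitivity, recurrence and balance. We give a short proof from first principles. One convolution identity and the continuity of translation in $L^1$ replace both the theory of Rauzy fractals and the strong coincidence theorem. The same argument yields strong coincidence as a corollary, and gives pure discrete spectrum without unimodularity.

## 1. Introduction

### Definitions

For a word $w$ over $\{1,2\}$, let $|w|$ be its length and $[w]=(|w|_1,|w|_2)^{\mathsf T}$ its vector of letter counts. A *substitution* $\sigma$ is a non-erasing morphism. Its matrix has columns $[\sigma(1)]$ and $[\sigma(2)]$.

Fix a sequence $\boldsymbol\sigma=(\sigma_n)_{n\ge0}$ of substitutions. Write $\sigma_{[m,n)}=\sigma_m\cdots\sigma_{n-1}$, with matrix $M_{[m,n)}$. Let $L_m$ be the set of factors of the words $\sigma_{[m,n)}(i)$, for $n\ge m$ and $i\in\{1,2\}$. The *S-adic shift* is the set $X\subset\{1,2\}^{\mathbb N}$ of infinite words whose factors all lie in $L_0$, together with the shift map $S$.

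The sequence $\boldsymbol\sigma$ is

- *primitive* if, for each $m$, some $M_{[m,n)}$ is positive;
- *unimodular* if all its matrices have determinant $\pm1$;
- *algebraically irreducible* if, for each $m$, the characteristic polynomial of $M_{[m,n)}$ is irreducible over $\mathbb Q$ for all large $n$.

It has *strong coincidence* if, for some $n$ and some letter $i$, the words $\sigma_{[0,n)}(1)$ and $\sigma_{[0,n)}(2)$ have prefixes $qi$ and $q'i$ with $[q]=[q']$. A language is *$C$-balanced* if $\bigl||w|_1-|w'|_1\bigr|\le C$ for any two of its words of equal length.

### Known results

For a single Pisot substitution on two letters, Barge and Diamond [BD] proved strong coincidence. Pure discrete spectrum then follows from work of Host (see [Q, §6.3.3]) and of Hollander and Solomyak [HS].

The S-adic version is the main theorem of Berthé, Minervino, Steiner and Thuswaldner [BMST, Theorem 2]. It states that $(X,S)$ is measurably conjugate to a circle rotation if $\boldsymbol\sigma$ is primitive, unimodular and algebraically irreducible, and satisfies the following condition.

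> **(B)** There is $C$ such that for each $\ell$ there is $n\ge1$ for which $(\sigma_n,\dots,\sigma_{n+\ell-1})=(\sigma_0,\dots,\sigma_{\ell-1})$ and $L_{n+\ell}$ is $C$-balanced.

Their proof is the only one I know of. It has three parts.

1. The Barge–Diamond analysis of maximal non-coincident configurations is adapted, using a generalized left eigenvector, to prove strong coincidence.
2. The theory of S-adic Rauzy fractals developed in [BST] turns strong coincidence into a conjugacy with an exchange of pieces.
3. Host's argument passes from the exchange of pieces to the rotation.

For larger alphabets, the preprint [N] announces a proof of the Pisot substitution conjecture, while [SS] lists that conjecture as open. It concerns a single substitution and does not contain the S-adic statement.

### What is new

We work under a weaker hypothesis.

> **(H)** There are $C$ and $\ell_0<\ell_1<\cdots$ such that, for each $k$, the language $L_{\ell_k}$ is $C$-balanced and the list $(\sigma_0,\dots,\sigma_{\ell_k-1})$ is a suffix of $(\sigma_0,\dots,\sigma_{\ell_{k+1}-1})$.

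To obtain (H) from (B), apply (B) to any $\ell$, and keep applying it to the level $n+\ell$ that it produces.

**Theorem 1.** *Let $\boldsymbol\sigma$ be primitive and unimodular and satisfy (H). Then $(X,S)$ is uniquely ergodic, the frequency $\alpha$ of the letter $1$ is irrational, and $(X,S)$ is measurably conjugate to the rotation by $\alpha$ on $\mathbb R/\mathbb Z$.*

The main contribution is the proof, in Sections 2–5. It uses none of the three parts above, and no result from the literature on substitutions. Its tools are Fekete's lemma, weak compactness, equidistribution of $k\alpha$, continuity of translation in $L^1$, the ergodic theorem, and the Halmos–von Neumann theorem.

The idea is to show that $u=\sigma_{[0,n)}(1)$ and $v=\sigma_{[0,n)}(2)$ almost commute. We encode the difference between $uv$ and $vu$ as a signed sum of point masses. Convolved with a certain positive measure, this sum equals the change in a *fixed* $L^1$ function under a small translation (identity (7)). A pigeonhole argument shows that the convolution loses at most a constant factor to cancellation. So $uv$ and $vu$ differ in few places, and discrete spectrum follows.

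Section 6, which is not needed for Theorem 1, recovers the other two theorems of [BMST] in stronger forms. In particular it proves pure discrete spectrum in the non-unimodular S-adic case, which to my knowledge is new.

**Sources of ideas.** Testing discrete spectrum on the pair $(12,21)$ comes from the balanced pair algorithm; see [HS, BSW]. The first equation in (6) is a measure version of the set equation for Rauzy fractals [AI]. The pigeonhole step is the classical reason that tilings of the line are periodic (see [LW]), and [BD] also ends by playing periodicity against irrationality. Deducing discrete spectrum from almost periods is standard; compare [So].

## 2. Coordinates

In Sections 2–5 we assume the hypotheses of Theorem 1. Put
$$\tau_n=\sigma_{[0,n)},\quad P_n=M_{[0,n)},\quad u_n=\tau_n(1),\quad v_n=\tau_n(2),\quad h_n=|u_nv_n|,\quad \beta_n=|u_n|/h_n .$$
By primitivity, all entries of $P_n$ tend to infinity.

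The matrices are invertible, so each letter occurs in $\sigma_n(12)$. Hence, for $m\le n$, every word of $L_m$ is a factor of the image under $\sigma_{[m,n)}$ of a word of $L_n$. By compactness, for each $n$ every $x\in X$ can be written
$$x=q\,\tau_n(y),\qquad q\text{ a finite word},\quad\text{all factors of } y \text{ in }L_n. \tag{1}$$
We do not need this decomposition to be unique.

**Frequencies.** Say that $L_n$ has *frequency* $\alpha_n$ if
$$p_n(w):=\alpha_n|w|-|w|_1$$
is bounded on $L_n$. We also regard $p_n$ as a linear form in $z=[w]$. With $f_n=(\alpha_n,1-\alpha_n)^{\mathsf T}$, it is
$$p_n(z)=\alpha_nz_2-(1-\alpha_n)z_1=\det(f_n,z).$$

If $L_n$ is $C$-balanced, it has a frequency and $|p_n|\le C$ on $L_n$. Indeed, the maximum and minimum of $|w|_1$ over its words of length $j$ are respectively subadditive and superadditive in $j$, and they differ by at most $C$. By Fekete's lemma, there is $\alpha_n$ such that $\alpha_nj$ lies between them for all $j$.

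If $L_n$ has a frequency and $m<n$, then so does $L_m$, with
$$f_m\ \text{ proportional to }\ M_{[m,n)}f_n. \tag{2}$$
This holds because each word of $L_m$ is the image of a word of $L_n$, up to a bounded prefix and suffix. The bound for $p_m$ on $L_m$ depends only on $\sigma_{[m,n)}$ and the bound for $p_n$ on $L_n$.

So by (H) every $L_n$ has a frequency, and $0<\alpha_n<1$ by primitivity. Write $\alpha=\alpha_0$ and $\varphi=p_0$. Note that $\varphi(w)\equiv\alpha|w| \pmod 1$.

Let $m_n=\alpha_n|u_n|+(1-\alpha_n)|v_n|$ be the mean length of a block in (1). Then $P_nf_n=m_nf_0$, and taking determinants gives
$$\varphi(P_nz)=\varepsilon_n\,p_n(z),\qquad \varepsilon_n=\frac{\det P_n}{m_n}. \tag{3}$$
By unimodularity, $\varepsilon_n\to0$. Since $\varepsilon_n=\varphi(v_n)-\varphi(u_n)$ is a nonzero element of $\mathbb Z+\alpha\mathbb Z$, the number $\alpha$ is irrational.

**Unique ergodicity.** Suppose a word $w$ occurs $a$ times in $u_n$ and $b$ times in $v_n$. By (1), its upper and lower frequencies in any $x\in X$ are within $|w|/m_n$ of $(\alpha_na+(1-\alpha_n)b)/m_n$. As $m_n\to\infty$, its frequency exists and does not depend on $x$. Hence there is exactly one invariant probability measure $\mu$.

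The next lemma is the only place where recurrence is used.

**Lemma 2.** *There are a constant $K$ and an infinite set of levels $n$, called good, such that $|p_n|\le K$ on $L_n$ for good $n$, and along the good levels*
$$\alpha_n\to\gamma\notin\{0,\tfrac12,1\},\qquad \beta_n\to\beta\notin\mathbb Q .$$

*Proof.* The proportions of $1$s in $u_r$ and $v_r$ tend to $\alpha$. Fix $r$ among the $\ell_k$ so large that the closed interval $I$ between these two proportions avoids $0,\frac12,1$. Consider the levels $n=\ell_k-r\ge0$. At such a level, $\sigma_{[n,n+r)}=\tau_r$ and $L_{n+r}$ is $C$-balanced. So (2) gives $\alpha_n\in I$ and a uniform bound $K$. Pass to a subsequence along which $\alpha_n$ and $\beta_n$ converge.

If $n<n'$ are two of these levels, (H) gives $P_{n'}=P_{n'-n}P_n$. So the row $(\beta_{n'},1-\beta_{n'})=(1,1)P_{n'}/h_{n'}$ is a nonnegative combination of the rows of $P_n$. The same is then true of its limit $(\beta,1-\beta)$.

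Suppose $\beta$ is rational, so that this row annihilates some nonzero $z\in\mathbb Z^2$. Then the two entries of the nonzero integer vector $P_nz$ have product at most $0$, and therefore $|\varphi(P_nz)|\ge\min(\alpha,1-\alpha)$. But $\varphi(P_nz)\to0$ by (3). ∎

Until the end of Section 5, $n$ ranges over good levels.

## 3. A bound on cancellation

Put $s_n(z)=\beta_nz_1+(1-\beta_n)z_2$, so that $h_ns_n(z)$ is the sum of the coordinates of $P_nz$. For measures on $\mathbb R$, let $\|\cdot\|$ denote total variation and $T^t$ translation by $t$.

**Lemma 3.** *There is $c>0$ such that the following holds for all large good $n$. Let $\rho$ be a finite positive measure on $[-K,K]$. Let $d:\mathbb Z^2\to\{0,\pm1\}$ have finite support, with $s_n(\operatorname{supp}d)$ contained in an interval of length $1$. Then*
$$\Bigl\|\sum_z d(z)\,T^{p_n(z)}\rho\Bigr\|\ \ge\ c\,\|\rho\|\cdot\#\operatorname{supp}d .$$

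*Proof.* The forms $s_n,p_n$ converge to forms $s,p$ with determinant $\beta\gamma+(1-\beta)(1-\gamma)>0$. So for each $R$,
$$\text{the sets }\{z\in\mathbb Z^2:\ |s_n(z)|\le1,\ |p_n(z)|\le R\}\text{ all lie in one finite set.} \tag{4}$$
The corresponding set for $s,p$ is also finite.

*Step 1: a limit with complete cancellation.* Suppose the lemma fails. Along a subsequence we then have functions $d_n\neq0$ and probability measures $\rho_n$ such that $\lambda_n=\sum_z d_n(z)T^{p_n(z)}\rho_n$ has norm $o(\#\operatorname{supp}d_n)$. By (4), any unit interval contains $p_n(z)$ for only boundedly many $z\in\operatorname{supp}d_n$. Hence
$$\sum_{z\in\operatorname{supp}d_n}\int e^{-|t-p_n(z)|}\,d|\lambda_n|(t)=O(\|\lambda_n\|)=o(\#\operatorname{supp}d_n).$$
So the smallest term of this sum tends to $0$. Translate $d_n$ so that it is the term $z=0$.

Pass to a subsequence along which $d_n\to d$ pointwise and $\rho_n\to\rho$ weakly. Then $\rho$ is a probability measure, $d(0)\ne0$, and $s(\operatorname{supp}d)$ lies in a closed interval $I$ of length $1$. Testing $\lambda_n$ against compactly supported continuous functions and using (4), we get
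$$D*\rho=0,\qquad\text{where } D=\sum_z d(z)\,\delta_{p(z)} .$$

Let $\Lambda=\mathbb Z^2\cap\ker p$. Since $\gamma\notin\{0,\frac12,1\}$, either $\Lambda=0$, or $\Lambda=\mathbb Z\kappa$ where $\kappa$ has positive entries that are not both $1$. In the second case $s(\kappa)>1$. In both cases $p$ is injective on $\operatorname{supp}d$, so $D$ has an atom at $0$.

*Step 2: $D$ is periodic.* We use the following observation.

> Let $E$ be a signed sum of point masses, finitely many in each bounded interval. If $E*\rho=0$ and $E$ has no atom in $[-K,K]$, then $E=0$.

Indeed, suppose $t>K$ is the smallest positive atom of $E$. Near the point $t+\min\operatorname{supp}\rho>0$, no other atom contributes to $E*\rho$, so $E*\rho\neq0$. Negative atoms are excluded symmetrically.

Applied to translates of $D$, the observation shows that $\operatorname{supp}d$ is infinite. For $z\in\operatorname{supp}d$, the restriction of $T^{-p(z)}D$ to $[-K,K]$ is determined by the values of $d(z+\cdot)$ on the finite set $\{|s|\le1,\ |p|\le K\}$. So two distinct points $z,z'\in\operatorname{supp}d$ give the same restriction. Apply the observation to $T^{-p(z)}D-T^{-p(z')}D$. It shows that $D$ has period $p(\zeta)\ne0$, where $\zeta=z-z'$.

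*Step 3: contradiction.* For every integer $k$, the measure $D$ has an atom at $p(k\zeta)$. Thus $k\zeta\in\operatorname{supp}d+\Lambda$, and
$$k\,s(\zeta)\in I+s(\Lambda)\qquad\text{for all }k\in\mathbb Z .$$
Since $\beta$ is irrational, $s$ is injective on $\mathbb Z^2$. If $\Lambda=0$, the inclusion is impossible because $s(\zeta)\ne0$. If $\Lambda=\mathbb Z\kappa$, then $\zeta$ and $\kappa$ are linearly independent, so $s(\zeta)/s(\kappa)$ is irrational. The multiples of $s(\zeta)$ are then dense modulo $s(\kappa)$, whereas $I$ has length $1<s(\kappa)$. ∎

## 4. The two blocks almost commute

For a finite word $w$, let $Q(w)=\{[q]: q1\text{ is a prefix of }w\}$. Put
$$\Delta_n=\#\bigl(Q(u_nv_n)\,\triangle\,Q(v_nu_n)\bigr).$$
The words $u_nv_n$ and $v_nu_n$ differ in at most $\Delta_n$ positions, since at each such position exactly one of them has a $1$.

**Proposition 4.** *Along the good levels, $\Delta_n=o(h_n)$.*

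*Proof.* Define the measure $A(w)=\sum_{z\in Q(w)}\delta_{\varphi(z)}$. Then
$$A(ww')=A(w)+T^{\varphi(w)}A(w'). \tag{5}$$
Fix $x\in X$. Since $\varphi$ is bounded on $L_0$, the measures $N^{-1}A(x_0\cdots x_{N-1})$ converge weakly along a subsequence to a measure $\nu$. Modulo $1$, the points $\varphi(x_0\cdots x_{k-1})\equiv k\alpha$ are equidistributed. So the projection of $\nu$ to $\mathbb R/\mathbb Z$ is at most Lebesgue measure. In particular $\nu$ has an $L^1$ density, and therefore
$$\|(T^t-1)\nu\|\to0\qquad\text{as }t\to0 .$$

Fix a good level $n$, and write $u=u_n$, $v=v_n$, $a=\varphi(u)$, $b=\varphi(v)$. Decompose $x=q\,\tau_n(y)$ as in (1), and put
$$t_j=\varphi\bigl(q\,\tau_n(y_0\cdots y_{j-1})\bigr)=\varphi(q)+\varepsilon_np_n(y_0\cdots y_{j-1}).$$
Let $J$ be the number of complete blocks $\tau_n(y_j)$ within the first $N$ letters of $x$. Along a further subsequence of $N$, the weak limits
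$$\nu_i=\lim\frac1N\sum_{j<J,\ y_j=i}\delta_{t_j}\qquad(i=1,2)$$
exist. The measure $\nu_1$ is supported in $\varphi(q)+\varepsilon_n[-K,K]$, and its mass is $\alpha_n/m_n\ge\alpha_n/h_n$. We have
$$\nu=A(u)*\nu_1+A(v)*\nu_2,\qquad (T^a-1)\nu_1+(T^b-1)\nu_2=0. \tag{6}$$
The first equation comes from applying (5) block by block. The second holds because $\sum_{j<J}(\delta_{t_{j+1}}-\delta_{t_j})$ telescopes.

Apply $T^b-1$ to the first equation and use the second to eliminate $\nu_2$. By (5), $(T^b-1)A(u)-(T^a-1)A(v)=A(vu)-A(uv)$. We obtain
$$\boxed{\,(T^b-1)\,\nu=\bigl(A(vu)-A(uv)\bigr)*\nu_1\,} \tag{7}$$

By unimodularity, every vector in $Q(vu)\cup Q(uv)$ has the form $P_nz$ with $z\in\mathbb Z^2$, and $0\le s_n(z)\le1$. So by (3),
$$A(vu)-A(uv)=\sum_z d(z)\,\delta_{\varepsilon_np_n(z)},$$
where $d$ is as in Lemma 3 and $\#\operatorname{supp}d=\Delta_n$. After the change of variable $t\mapsto(t-\varphi(q))/\varepsilon_n$, Lemma 3 and (7) give, for large good $n$,
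$$c\,\alpha_n\,\frac{\Delta_n}{h_n}\ \le\ \|(T^b-1)\nu\|. \tag{8}$$
The measure $\nu$ does not depend on $n$, and $b=\varepsilon_n\alpha_n\to0$. So the right side tends to $0$, while $\alpha_n\to\gamma>0$. ∎

## 5. Proof of Theorem 1

We first show that, for positive integers $k$,
$$\mu\{x: x_0\ne x_k\}\to0\qquad\text{as }\operatorname{dist}(k\alpha,\mathbb Z)\to0. \tag{9}$$

We need an elementary fact. Take two words with the same letter counts, and let $c_j$ be the difference between the numbers of $1$s in their prefixes of length $j$. Then $\sum_j|c_j|$ exchanges $12\leftrightarrow21$ turn the first word into the second. Indeed, across a maximal run of positive $c_j$, the first word begins with $1$ and ends with $2$. So it has a factor $12$ there, and exchanging it lowers one $c_j$ by $1$. Negative runs are symmetric.

Fix a good level $n$. Some integer vector with coordinate sum $k$ has $|\varphi|=\operatorname{dist}(k\alpha,\mathbb Z)$. If this distance is small enough, then by unimodularity and (3) that vector has the form
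$$P_nz,\qquad z\in\mathbb Z^2,\qquad |p_n(z)|<\min(\alpha_n,1-\alpha_n). \tag{10}$$
The inequality forces $z_1z_2>0$, and both entries are positive because $k>0$. Choose any word $w$ with $[w]=z$. Then $|\tau_n(w)|=k$ and $|p_n(w)|<1$.

Let $x=q\,\tau_n(y)$ be any point of $X$, and let $Y$ be the prefix of $y$ of length $J$. Compare $wY$ with $Yw$. For $|w|\le j\le J$, their prefixes of length $j$ have $|p_n|$ at most $K+1$ and $K$ respectively, so $|c_j|\le2K+1$. The remaining $j$ contribute $O(1)$ in total as $J\to\infty$. Thus at most $(2K+1)J+O(1)$ exchanges turn $wY$ into $Yw$.

Each exchange alters at most $\Delta_n$ letters of the image under $\tau_n$. The two images $\tau_n(wY)$ and $\tau_n(Yw)$ contain $\tau_n(Y)$ at positions $k$ and $0$ respectively, and $|\tau_n(Y)|\sim Jm_n$. Hence $\{i:x_i\ne x_{i+k}\}$ has upper density at most $(2K+1)\Delta_n/m_n$. By the ergodic theorem,
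$$\mu\{x:x_0\ne x_k\}\le(2K+1)\,\Delta_n/m_n .$$
Since $m_n\ge\min(\beta_n,1-\beta_n)\,h_n$ and $0<\beta<1$, Proposition 4 shows that the right side is arbitrarily small for large good $n$. This proves (9).

Let $Ug=g\circ S$ on $L^2(\mu)$. By (9), $U^kg\to g$ as $\operatorname{dist}(k\alpha,\mathbb Z)\to0$. This holds first for functions of finitely many coordinates, and then for all $g$ by density. In particular the isometry $U$ has dense range, so it is unitary.

It follows that each map $k\alpha\mapsto U^kg$ is uniformly continuous on the dense subgroup $\mathbb Z\alpha$ of $\mathbb R/\mathbb Z$. So $k\alpha\mapsto U^k$ extends to a strongly continuous unitary representation of $\mathbb R/\mathbb Z$. Such a representation is a direct sum of characters. Therefore $U$ has pure discrete spectrum, and its eigenvalues are among the numbers $e^{2\pi ij\alpha}$, $j\in\mathbb Z$.

All these numbers occur. The bounded Borel function $F(x)=-\limsup_N\varphi(x_0\cdots x_{N-1})$ satisfies $F(Sx)\equiv F(x)+\alpha\pmod1$, so $e^{2\pi ijF}$ is an eigenfunction with eigenvalue $e^{2\pi ij\alpha}$.

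The Halmos–von Neumann theorem [W, Chapter 3] states that ergodic systems on standard probability spaces with pure discrete spectrum and the same eigenvalues are measurably conjugate. Hence $(X,S,\mu)$ is measurably conjugate to the rotation by $\alpha$. ∎

## 6. Two complements

### Without unimodularity

Under (B), the strong coincidence assertion below is [BMST, Theorem 1].

**Theorem 5.** *Let $\boldsymbol\sigma$ be primitive and algebraically irreducible and satisfy (H). Then $\boldsymbol\sigma$ has strong coincidence, and $(X,S)$ is uniquely ergodic with pure discrete spectrum.*

*Proof.* Irreducibility makes all the matrices invertible. So (1)–(3) and unique ergodicity hold as before. Unimodularity was used in three further places, which we treat in turn.

*(a) The number $\alpha$ is irrational and $\varepsilon_n\to0$.* These facts also appear in [BST, Section 4]; we include proofs.

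If $\alpha$ were rational, $\varphi$ would take finitely many values on $L_0$. The nonzero row $(\varphi(u_n),\varphi(v_n))$ would then take the same value for infinitely many $n$. So $M_{[m,n)}$ would have eigenvalue $1$ for some fixed $m$ and infinitely many $n$, contrary to irreducibility. Hence $\alpha$ is irrational, and by (2) so is every $\alpha_n$.

Let $W=\sup_{L_0}|\varphi|$ and $\eta>0$. Choose $w\in L_0$ with $|\varphi(w)|>W-\eta$. For all large $n$, the word $w$ occurs in both $u_n$ and $v_n$. Suppose $iYi\in L_n$, where $i$ is a letter, and put $t=\varphi(\tau_n(iY))$. Corresponding occurrences of $w$ in the two copies of $\tau_n(i)$ give a word $ww'w\in L_0$ with $\varphi(ww')=t$. Evaluating $\varphi$ on $ww'w$ and on $w'$ gives $|t\pm\varphi(w)|\le W$. Hence $|t|<\eta$.

Since $\alpha_n$ is irrational, $L_n$ contains a square $ii$ and a word $ij^ri$ with $j\ne i$ and $r\ge1$. Therefore $|\varphi(\tau_n(i))|<\eta$ and $|\varphi(\tau_n(j))|<2\eta$, so $|\varepsilon_n|<3\eta$. Lemmas 2 and 3 now hold with the same proofs.

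*(b) Proposition 4 holds.* As for a single non-unimodular substitution [Si], we add a profinite coordinate. Define
$$\iota:\mathbb Z^2\to\mathbb R\times\varprojlim\mathbb Z^2/P_n\mathbb Z^2,\qquad \iota(z)=(\varphi(z),z),$$
and let $G$ be the closure of the image. The element $\iota(-1,1)$ has real coordinate $1$, so it generates a discrete subgroup of $G$ with compact quotient $\Gamma$. The image of $\iota([w])$ in $\Gamma$ is $|w|\theta$, where $\theta$ is the class of $\iota(1,0)$. The multiples of $\theta$ are dense in $\Gamma$, hence equidistributed.

Run the proof of Proposition 4 up to (7) with $\iota$ in place of $\varphi$. The projection of $\nu$ to $\Gamma$ is at most Haar measure, so $\nu$ has a density in $L^1(G)$. Also $b=\iota([v_n])\to0$ in $G$. So the left side of (7) tends to $0$ in norm.

On the right side, $\nu_1$ is carried by a single fibre of the map $G\to\mathbb Z^2/P_n\mathbb Z^2$. Split $Q(uv)\triangle Q(vu)$ into classes modulo $P_n\mathbb Z^2$. Different classes contribute measures on different fibres, so the norms of their contributions add. For each class, write its vectors as $z_0+P_nz$ with $z_0$ fixed. Project its contribution to $\mathbb R$, which does not increase the norm, and apply Lemma 3 as before. Summing over the classes gives (8), and so $\Delta_n=o(h_n)$.

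*(c) The spectrum is pure discrete.* Fix a good $n$. If $k\theta$ is close enough to $0$ in $\Gamma$, then some integer vector with coordinate sum $k$ has image under $\iota$ so close to $0$ that the vector has the form (10). The argument of Section 5 now shows that $U^k$ tends strongly to the identity as $k\theta\to0$. So $k\theta\mapsto U^k$ extends to a strongly continuous unitary representation of the compact abelian group $\Gamma$. This representation is a direct sum of characters.

Finally, we prove strong coincidence. Along the good levels, the shorter of $u_n,v_n$ contains $(\alpha\min(\beta,1-\beta)+o(1))h_n$ letters $1$. This eventually exceeds $\Delta_n$. So that word has a prefix $q1$ with $[q]\in Q(u_nv_n)\cap Q(v_nu_n)$. Since $|q1|\le\min(|u_n|,|v_n|)$, we get $[q]\in Q(u_n)\cap Q(v_n)$, which is a strong coincidence. ∎

### Almost every directive sequence

The next statement contains [BMST, Theorem 3]. It needs no assumption of soficity or on Lyapunov exponents.

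**Theorem 6.** *Let $\mathcal S$ be a finite set of unimodular substitutions on two letters. Equip $\mathcal S^{\mathbb N}$ with an ergodic shift-invariant probability measure under which some $M_{[0,r)}$ is positive with positive probability. Then the conclusion of Theorem 1 holds for almost every $\boldsymbol\sigma$.*

*Proof.* Almost surely, a block with positive matrix occurs in $\boldsymbol\sigma$ with positive frequency. Then $\boldsymbol\sigma$ is primitive and the entries of $P_n$ grow exponentially.

Choose a probability vector $f_0$ in the intersection of the nested cones $P_n\mathbb R^2_{\ge0}$, and define probability vectors $f_n$ by (2). The computation (3) gives $|\varphi(u_n)|,|\varphi(v_n)|\le1/m_n$, which is summable. Every prefix of a word $\tau_N(i)$ is a concatenation of blocks $u_n,v_n$ with boundedly many from each level $n$, because $\mathcal S$ is finite. So $\varphi$ is bounded on $L_0$, and $L_0$ is $C$-balanced for some integer $C$.

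Consider the countably many events of the form "$\boldsymbol\sigma$ begins with a given list of length $\ell$, and $L_\ell$ is $C$-balanced", with $\ell,C\in\mathbb N$. By Poincaré recurrence, almost every $\boldsymbol\sigma$ returns under the shift to each such event that contains it. Start from $\ell_0=0$, and let $\ell_{k+1}=\ell_k+n$, where $n\ge1$ is a return time for the event with $\ell=\ell_k$. This gives (H), and Theorem 1 applies. ∎
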